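\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\qSet}{\mathbf{qSet}}
\newcommand{\qCPO}{\mathbf{qCPO}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\qloop}{\mathsf{loop}}

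\begin{document}

\title{Programmable maps between quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recursive quantum program may call an unknown channel any number of times, but it receives its quantum input only once. We ask which higher-order functions can be computed in this way, exactly and with probability one. Our main theorem concerns maps from a compact set of channels to channels of constant Kraus rank whose confusability graphs have constant dimension. Such a map is programmable if and only if it is continuous and its action on Kraus spaces is given by a single binary relation between quantum sets. If the argument is an isometry or a function between finite quantum sets, we describe all programmable maps, with no hypothesis on their values. In particular, the programmable maps between sets of such functions are the regular maps of real algebraic geometry. We then decide when a total quantum-controlled recursion in an unknown unitary can be executed exactly. This is possible precisely when its denotation is continuous, provided that it does not call the adjoint of the unitary. With adjoints, it can be impossible even if the recursion converges uniformly.
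\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A \emph{higher-order} quantum program takes a quantum operation as its argument and returns another one. In a language with recursion, the basic example is a term of type $!(A\multimap B)\multimap(C\multimap D)$. Such a term may call an unknown channel $\Lambda$ from $A$ to $B$ as often as it likes, and it may decide when to stop on the basis of measurements. It must turn a single input of type $C$ into an output of type $D$. Thus it denotes a map $\Lambda\mapsto F(\Lambda)$, and it is natural to ask which maps arise.

For ordinary programs, domain theory gives the answer in outline: a terminating run sees a finite part of its argument, so programs denote Scott continuous maps. Kornell, Lindenhovius and Mislove \cite{KLM} have proposed a quantum domain theory founded on the category $\qRel$ of quantum sets and binary relations. They hope that it will describe higher-order quantum functions more accurately than earlier models, and that it will help to decide whether recursion with \emph{quantum control} can be implemented. Both aims require knowing what can be programmed.

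Scott continuity does not settle this. In their category $\qCPO$, the unitary channels on a qubit form a discretely ordered set, so every map on this set is Scott continuous. Ordinary continuity does not settle it either. Tomography approximates every continuous map on a compact set, but no estimate determines a unitary exactly. Moreover, the usual way of obtaining an exact result, by repeating an attempt until it succeeds, is not directly available, because a failed attempt disturbs the only copy of the input.

We show that, as long as the dimensions involved do not jump, there is exactly one obstruction beyond continuity, and that it is expressed in $\qRel$.

\subsection{Contributions, methodology, and outline of the article}
The Kraus operators of a channel $\Lambda$ span a space $R(\Lambda)$, which is a binary relation between atomic quantum sets. We call the pair $(\dim R(\Lambda),\dim R(\Lambda)^\dag R(\Lambda))$ the \emph{type} of $\Lambda$. Our main result, Theorem \ref{thm:main}, concerns a channel-valued map $F$ of constant type on an arbitrary compact set of channels. It states that $F$ can be computed exactly, by a protocol that halts with probability one, if and only if $F$ is continuous and
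\[ R(F(\Lambda))=\Phi\cdot R(\Lambda)^{\otimes n} \]
for some number $n$ and some relation $\Phi$, both independent of $\Lambda$. The arguments may be noisy, and their ranks may vary.

In Section \ref{sec:prelim}, we fix the model of computation. In Section \ref{sec:pure}, we treat isometric arguments and show that the programmable maps are exactly the sums of squares of homogeneous polynomials (Theorem \ref{thm:pure}). The protocol never restores its input after a failed attempt. Instead, it keeps the input encoded by an injective map that depends polynomially on the argument, and a Hermitian Positivstellensatz shows that it can always proceed. As a consequence, an unknown unitary can be executed with probability one from a stream of copies of its Choi state.

In Section \ref{sec:main}, we prove the main theorem. We distill from the noisy argument a pure state that encodes the relation $R(F(\Lambda))$, apply Section \ref{sec:pure}, and remove the remaining error by averaging. It follows that, for maps of constant type on compact sets, unbounded classical control can replace both postselection and indefinite causal order. We also show that the hypothesis on $R^\dag R$ cannot be dropped.

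In Section \ref{sec:qset}, the argument is a function between finite quantum sets. We describe all programmable maps (Theorem \ref{thm:qset}), and we deduce that the programmable morphisms of $\qCPO$ at the above type are the regular maps (Theorem \ref{thm:regular}).

In Section \ref{sec:control}, we turn to quantum control. A total quantum-controlled recursion that calls an unknown unitary can be executed exactly if and only if its denotation is continuous (Theorem \ref{thm:control}). If the adjoint may be called too, a one-line recursion gives a counterexample (Theorem \ref{thm:adjoint}).

\subsection{Related work}
This article draws on two lines of research. The first concerns \emph{Bernoulli factories}. Keane and O'Brien \cite{KO} determined which functions of an unknown bias can be sampled exactly; see \cite{PS} for several parameters. The averaging step in our main proof is theirs. Quantum versions produce a coin \cite{DJR} or a pure state \cite{JZS,Hoch} from copies of an unknown pure state, and rational functions already appear in the latter works. In these problems there is no quantum input to protect.

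The second line concerns transformations of unknown operations. The closest earlier result is the success-or-draw theorem of Dong, Quintino, Soeda and Murao \cite{DQSM}. For unitary arguments, it modifies a probabilistic circuit so that the input is restored on failure, after which the circuit can be repeated. The sufficiency part of Theorem \ref{thm:regular} for black-box unitaries is close to their theorem. Our method applies to arguments that cannot be undone, and it needs only their Choi states. Gavorov\'a, Seidel and Touati \cite{GST} derived obstructions from continuity and homogeneity for circuits with finitely many calls.

No finite program state can execute every unitary with certainty \cite{NC}. Port-based teleportation \cite{IH,PBT} and optimal retrieval \cite{SBZ} make the probability of failure small. The loops of \cite{VMC,HZB} correct failures by means of further, specially prepared program states.

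The relation $R(\Lambda)$ and the graph $R(\Lambda)^\dag R(\Lambda)$ come from \cite{Weaver,DSW,Kornell}. Power series with completely positive coefficients underlie the semantics of \cite{PSV}. Loops and recursion with quantum control are studied in \cite{SVV,AM,KS}, and the transducers of \cite{BJY} execute coherent feedback with small error. Our concern is exact execution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Channels and relations}
All Hilbert spaces are finite-dimensional. The space $L(A,B)$ of linear maps $A\to B$ carries the inner product $\Tr(k^\dag l)$, and $L(A)=L(A,A)$. We write $\Pi_y$ for the orthogonal projection onto a subspace $y$, and $\Ad k$ for the map $x\mapsto kxk^\dag$.

Let $\Lambda=\sum_a\Ad k_a\colon L(A)\to L(B)$ be completely positive. Its \emph{Choi operator} and its \emph{relation} are
\[ J(\Lambda)=\sum_a\kb{k_a}\in L(L(A,B)),\qquad R(\Lambda)=\ran J(\Lambda)=\spn\{k_a\}. \]
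The map $J$ is a bijection from the completely positive maps onto the positive operators. We measure distances between completely positive maps by the trace norm of the difference of their Choi operators.

Let $e\colon L(L(A,B))\to L(A)$ be the linear map with $e(|k\rangle\langle l|)=l^\dag k$. We call $\Lambda$ an \emph{operation} if $e(J(\Lambda))\leq 1$ and a \emph{channel} if $e(J(\Lambda))=1$. These form sets $\Op(A,B)$ and $\Ch(A,B)$. A state on $B$ is a channel from $\CC$ to $B$. The \emph{Choi state} $J(\Lambda)/\dim A$ of a channel is prepared by applying it to half of a maximally entangled pair.

\begin{definition}[Type]
The \emph{confusability graph} of a channel $\Lambda$ is the space $R(\Lambda)^\dag R(\Lambda)=\spn\{l^\dag k: k,l\in R(\Lambda)\}$. The \emph{type} of $\Lambda$ consists of its \emph{Kraus rank} $\dim R(\Lambda)$ and the dimension of its confusability graph.
\end{definition}

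For subspaces $\Phi\subseteq L(K,K')$ and $y\subseteq K$, we write $\Phi\cdot y=\spn\{\phi(k):\phi\in\Phi,\ k\in y\}$. This is composition in $\qRel$ if $y$ is read as a relation out of the monoidal unit.

\subsection{Protocols}
A program with classical control unfolds into the tree of its finite runs. We take such trees as our model.

\begin{definition}[Protocol]
Fix nonzero Hilbert spaces $A,B,C,D$. A \emph{protocol} is a countably branching rooted tree in which each node $v$ carries a Hilbert space $H_v$. The root carries $C$, and each node is of one of the following kinds.
\begin{itemize}
\item A \emph{gate node} has children $v_i$ and operators $k_i\colon H_v\to H_{v_i}$ with $\sum_i k_i^\dag k_i\leq1$. The edge to $v_i$ acts by $\Ad k_i$.
\item A \emph{call node} has $H_v=A\otimes M$ and one child, which carries $B\otimes M$. On the argument $\Lambda\in\Ch(A,B)$, the edge acts by $\Lambda\otimes\mathrm{id}$.
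\item A \emph{halting node} has $H_v=D$ and no children.
\end{itemize}
The \emph{denotation} at $\Lambda$ is the sum, over all halting nodes, of the composites along the paths from the root. A map $F\colon\Omega\to\Op(C,D)$ on a set $\Omega\subseteq\Ch(A,B)$ is \emph{programmable} if it is the denotation of a protocol on $\Omega$. A protocol is \emph{passive} if it calls its argument only to prepare Choi states.
\end{definition}

The sum converges because its finite partial sums are operations. It is a channel exactly when the protocol halts with probability one on every input. Gate nodes provide ancillas, measurements, random choices and discarding. Hence programmable maps are closed under countable convex combinations. Also, a protocol that prepares a state with probability one may be substituted for each call in a protocol whose argument is that state.

As in \cite{KO}, we do not require the tree to be computable, and we do not bound the expected number of calls.

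\begin{lemma}\label{lem:leaf}
For each halting node $v$ that is preceded by $n$ calls, there is a linear map $\phi_v\colon L(A,B)^{\otimes n}\to L(C,D)$ such that the contribution of $v$ has Choi operator $\phi_vJ(\Lambda)^{\otimes n}\phi_v^\dag$ for every $\Lambda$.
\end{lemma}
\begin{proof}
Let $\phi_v(k_1\otimes\cdots\otimes k_n)$ be the product of the operators along the path, with $k_i\otimes1$ in place of the $i$th call. As the $k_i$ range over Kraus operators of $\Lambda$, these products are Kraus operators of the composite.
\end{proof}

\section{Pure arguments}\label{sec:pure}

In this section, $P$ is a Hilbert space and $S$ is its unit sphere. A \emph{form} is a homogeneous polynomial map from $P$ to a vector space; it does not involve complex conjugates. A \emph{balanced polynomial} is a linear combination of monomials that have the same degree in $\psi$ as in $\bar\psi$. Sets and functions are \emph{invariant} if they are invariant under multiplication by phases.

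\subsection{Sums of squares}
The first lemma is Quillen's theorem \cite{Quillen}, in the matrix version of Catlin and D'Angelo \cite{CD}. We include a short proof by the known method of inverting an integral operator; see \cite{Reznick}.

\begin{lemma}\label{lem:quillen}
Let $Q$ be a balanced polynomial with values in $L(C)$ that is positive definite on $S$. Then there are a Hilbert space $H$ and a form $M\colon P\to L(C,H)$ with $M^\dag M=Q$ on $S$. The degree of $M$ may be any sufficiently large number.
\end{lemma}
\begin{proof}
Let $\mathcal P_k$ be the space of scalar balanced polynomials on $S$ of degree at most $k$ in $\psi$. Choose $k$ so that it contains the entries of $Q$. Define
\[ (\beta_dq)(\psi)=c_d\int_S|\langle\varphi,\psi\rangle|^{2d}q(\varphi)\,d\varphi, \]
where $c_d$ is such that $\beta_d1=1$. Since the kernel concentrates near the line of $\psi$, we have $\beta_dq\to q$ uniformly for each continuous invariant $q$.

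We claim that $\beta_d$ preserves $\mathcal P_k$. Each $q\in\mathcal P_k$ can be written as $q(\varphi)=\Tr(X\kb\varphi^{\otimes k})$. The integral of $\kb\varphi^{\otimes(d+k)}$ is a multiple of the sum of all permutations $\sigma$ of the tensor factors. So $\beta_dq(\psi)$ is a linear combination of the numbers $\Tr((\kb\psi^{\otimes d}\otimes X)\sigma)$. Because $\kb\psi$ is an idempotent of trace one, each of them equals $\Tr(X\sigma'(Z_1\otimes\cdots\otimes Z_k))$ for a permutation $\sigma'$ and operators $Z_i\in\{1,\kb\psi\}$. This proves the claim.

Thus $\beta_d$ tends to the identity on the finite-dimensional space $\mathcal P_k$. For large $d$, it is invertible there, and $Q'=\beta_d^{-1}Q$, defined entrywise, is Hermitian and positive definite on $S$. Then $N=c_d\int_S Q'(\varphi)\otimes\kb\varphi^{\otimes d}\,d\varphi$ is positive, and $M(\psi)=N^{1/2}(1\otimes\psi^{\otimes d})$ satisfies $M^\dag M=\beta_dQ'=Q$.
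\end{proof}

\begin{lemma}\label{lem:sos}
Let $Z\subseteq S$ be closed and invariant, and let $\Gamma\colon Z\to L(K)$ be continuous, invariant and positive definite. Then $\Gamma=\sum_j\kb{w_j}$ on $Z$ for countably many forms $w_j\colon P\to K$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $\Gamma\geq\delta$. Extend $\Gamma$ to a continuous Hermitian function on the projective space by Tietze's theorem, and apply $t\mapsto\max(t,\delta)$ to it. Hence we may assume that $Z=S$.

By the Stone--Weierstrass theorem, there is a balanced polynomial $\Gamma_1$ with $\frac14\Gamma\leq\Gamma_1\leq\frac34\Gamma$. Repeating this with $\Gamma-\Gamma_1$, we write $\Gamma$ as a sum of positive definite balanced polynomials $\Gamma_n$. By Lemma \ref{lem:quillen}, the transpose of $\Gamma_n$ equals $M^\dag M$ for a form $M$. So $\Gamma_n=M^T(M^T)^\dag$, and we take the columns of the forms $M^T$.
\end{proof}

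\subsection{The sequential protocol}
We now show that every sum of squares is programmable. The difficulty is that the sum is only known to be an operation for the given arguments, whereas Lemma \ref{lem:quillen} needs strict positivity on the whole sphere.

\begin{theorem}\label{thm:pure}
Let $\Omega$ be any set of channels $\Ad v$ with $v\colon A\to B$ an isometry. A map $F\colon\Omega\to\Op(C,D)$ is programmable if and only if there are countably many forms $w_j\colon L(A,B)\to L(C,D)$ such that
\[ J(F(\Ad v))=\sum_j\kb{w_j(v)}\qquad\text{whenever }\Ad v\in\Omega. \]
In that case, a passive protocol suffices.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem:leaf}, since $J(\Ad v)=\kb v$. For sufficiency, let $P=L(A,B)$. The Choi state of $\Ad v$ is the pure state $\psi=v/\sqrt{\dim A}$, and we regard the $w_j$ as forms in $\psi$. Let $Z\subseteq S$ be the closure of the set of all these $\psi$. Every finite partial sum of $\sum_jw_j^\dag w_j$ is at most $1$ on $Z$.

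\emph{Step 1: strict inequalities on $Z$.} Replace each $w_j$ by the forms $2^{-l/2}w_j$, for $l\geq1$, and renumber. The sum is unchanged, and now $1-\sum_{j\leq n}w_j^\dag w_j$ is positive definite on $Z$ for every $n$.

\emph{Step 2: strict inequalities on $S$.} We construct continuous invariant functions $c_n\colon S\to(0,1]$, equal to $1$ on $Z$, such that
\[ E_n=1-\sum_{j\leq n}c_jw_j^\dag w_j \]
is positive definite on $S$. Given $E_{n-1}$, let $m_n=\|w_nE_{n-1}^{-1/2}\|^2$. By Step 1, $m_n<1$ on $Z$, so $m_n\leq\theta$ on $Z$ for some $\theta\in(0,1)$. Put $c_n=\theta/\max(\theta,m_n)$. Then $c_n=1$ on $Z$ and $c_nm_n\leq\theta$ on $S$, whence $E_n\geq(1-\theta)E_{n-1}$.

By Lemma \ref{lem:sos}, $c_n=\sum_l|h_{n,l}|^2$ on $S$ for scalar forms $h_{n,l}$. Enumerate the forms $h_{n,l}w_n$ as $k_1,k_2,\ldots$. Then $\sum_n\kb{k_n}=\sum_j\kb{w_j}$ on $Z$. Moreover, each
\[ Q_n=1-\sum_{j\leq n}k_j^\dag k_j \]
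dominates some $E_N$, so it is a balanced polynomial that is positive definite on $S$.

\emph{Step 3: the gates.} Let $H_0=C$, $M_0=1$ and $d_0=0$. By Lemma \ref{lem:quillen}, choose forms $M_n\colon P\to L(C,H_n)$ of degree $d_n\geq\max(d_{n-1},\deg k_n)$ with $M_n^\dag M_n=Q_n$ on $S$. Define operators with domain $C$ by
\[ X_n(\psi)=M_{n-1}(\psi)\otimes\psi^{\otimes(d_n-d_{n-1})},\qquad
X_n'(\psi)=\begin{pmatrix}M_n(\psi)\\ k_n(\psi)\otimes\psi^{\otimes(d_n-\deg k_n)}\end{pmatrix}. \]
On $S$, we have $X_n^\dag X_n=Q_{n-1}=X_n'^\dag X_n'$. Both forms have degree $d_n$, so $X_n^\dag X_n=X_n'^\dag X_n'$ on all of $P$. A polynomial in $(\bar\varphi,\psi)$ is determined by its values for $\varphi=\psi$. Therefore
\[ X_n(\varphi)^\dag X_n(\psi)=X_n'(\varphi)^\dag X_n'(\psi)\qquad\text{for all }\varphi,\psi\in P. \]
The assignment $X_n(\psi)\xi\mapsto X_n'(\psi)\xi$ thus preserves inner products. It extends to a partial isometry $U_n$, independent of $\psi$, with $U_nX_n(\psi)=X_n'(\psi)$.

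In round $n$, the protocol adds $d_n-d_{n-1}$ copies of $\psi$ to its memory $H_{n-1}$, applies $U_n$, and measures which of the two summands is occupied. In the first case, it goes on to round $n+1$. In the second, it discards the copies of $P$ and halts. By induction, the run that survives $n$ rounds acts by $\Ad M_n(\psi)$, and the runs that halt in round $n$ together act by $\Ad k_n(\psi)$. Hence the denotation is $\sum_n\Ad k_n(\psi)=F(\Ad v)$.
\end{proof}

\begin{corollary}
From a stream of Choi states of an unknown unitary $U$, one can apply any of $U$, $U^T$, $U^\dag$ and $\bar U$ to a single input, exactly and with probability one.
\end{corollary}
\begin{proof}
Use the single form $U$, $U^T$, $\adj U$ or $(\adj U)^T$, where $\adj$ denotes the adjugate matrix.
\end{proof}

\section{Arbitrary arguments}\label{sec:main}

Throughout this section, $\Omega\subseteq\Ch(A,B)$ is compact, $K=L(C,D)$, and $F\colon\Omega\to\Ch(C,D)$ has constant Kraus rank $s$.

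\subsection{Relational maps}
We first isolate the algebraic condition and show that it is necessary.

\begin{definition}[Relational map]
We call $F$ \emph{relational} if there are a number $n\geq0$ and a subspace $\Phi\subseteq L(L(A,B)^{\otimes n},K)$ such that $R(F(\Lambda))=\Phi\cdot R(\Lambda)^{\otimes n}$ for all $\Lambda\in\Omega$.
\end{definition}

\begin{proposition}\label{prop:necessary}
If $cF$ is programmable for some constant $c>0$, then $F$ is continuous and relational.
\end{proposition}
\begin{proof}
Enumerate the halting nodes, and let $J_N(\Lambda)$ be the Choi operator of the sum of the first $N$ contributions. It is continuous in $\Lambda$ and increases to $cJ(F(\Lambda))$. The trace norm of the difference is $c\dim C-\Tr J_N(\Lambda)$, which tends to zero uniformly by Dini's theorem. So $F$ is continuous.

The sets on which $J_N$ has rank at least $s$ are open, increase with $N$, and cover $\Omega$. By compactness, one of them is $\Omega$. For this $N$, Lemma \ref{lem:leaf} gives
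\[ R(F(\Lambda))=\ran J_N(\Lambda)=\sum_v\phi_v\big(R(\Lambda)^{\otimes n_v}\big), \]
where $v$ ranges over the first $N$ halting nodes and $n_v$ counts the calls before $v$. Let $n=\max_vn_v$. Since $R(\Lambda)\neq0$, we may take for $\Phi$ the span of the maps $\phi_v\otimes\lambda$, where $\lambda$ is any linear functional on $L(A,B)^{\otimes(n-n_v)}$.
\end{proof}

\subsection{Relations as pure states}
An $s$-dimensional subspace $y\subseteq K$ determines, up to a phase, a unit vector $\psi_y$ spanning $\bigwedge^sy\subseteq K^{\otimes s}$. For $\psi\in K^{\otimes s}$, let $V(\psi)$ be the tensor $\sqrt s\,\psi$, read as an operator from the dual of $K^{\otimes(s-1)}$ to $K$. Then $V$ is a form of degree one. The reduced state of $\psi_y$ on one factor is $\Pi_y/s$, so
\begin{equation}\label{eq:V} V(\psi_y)V(\psi_y)^\dag=\Pi_y. \end{equation}
We write $y(\Lambda)=R(F(\Lambda))$ and $\Sigma=\{y(\Lambda):\Lambda\in\Omega\}$. If $F$ is continuous, then so is $\Lambda\mapsto\Pi_{y(\Lambda)}$, because the rank is constant. In that case, $\Sigma$ is compact.

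\begin{lemma}\label{lem:distill}
If $F$ is relational, then a passive protocol prepares the pure state $\psi_{y(\Lambda)}$ with probability one.
\end{lemma}
\begin{proof}
Choose a basis $(\phi_i)$ of $\Phi$ with $\sum_i\phi_i^\dag\phi_i\leq1$, and complete it to a measurement by adding a failure outcome. Apply this measurement to $n$ Choi states. Success leaves an unnormalized state $\sigma$ with range $\Phi\cdot R(\Lambda)^{\otimes n}=y(\Lambda)$. Do this $s$ times, and measure the projection onto $\bigwedge^sK$. The compression of $\sigma^{\otimes s}$ to this subspace has range $\bigwedge^sy(\Lambda)$. Hence all measurements succeed with positive probability, and they then leave the state $\psi_{y(\Lambda)}$. Repeat until they do.
\end{proof}

Assume from now on in this subsection that $F$ is continuous. A \emph{section} is a continuous map $G\colon\Sigma\to\Ch(C,D)$ with $R(G(y))=y$ for all $y\in\Sigma$.

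\begin{lemma}\label{lem:run}
If $F$ is relational and $G$ is a section, then $\Lambda\mapsto G(y(\Lambda))$ is the denotation of a passive protocol.
\end{lemma}
\begin{proof}
Let $Z$ be the compact set of all vectors $\psi_y$ with $y\in\Sigma$, with all phases. On $Z$, the operator $V$ is a partial isometry with range $y$, by \eqref{eq:V}. Hence
\[ \Gamma=V^\dag J(G(y))V+(1-V^\dag V) \]
is continuous, invariant and positive definite, and $V\Gamma V^\dag=J(G(y))$. By Lemma \ref{lem:sos}, $\Gamma=\sum_j\kb{w_j}$, so $J(G(y))=\sum_j\kb{Vw_j}$. Theorem \ref{thm:pure}, applied to the states $\psi_y$, gives a protocol that computes $G(y)$ from copies of $\psi_y$. Lemma \ref{lem:distill} supplies these copies.
\end{proof}

The confusability graph enters only in the next lemma.

\begin{lemma}\label{lem:section}
If $F$ has constant type, then for each $\Lambda_0\in\Omega$ there is a section $G$ with $G(y(\Lambda_0))=F(\Lambda_0)$.
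\end{lemma}
\begin{proof}
For $y\in\Sigma$, consider the real-linear map $e_y(X)=e(\Pi_yX\Pi_y)$ from the Hermitian operators on $K$ to those on $C$. Its image is the Hermitian part of $y^\dag y$, which contains $1$ and has constant dimension. Therefore the Moore--Penrose inverse $e_y^+$ depends continuously on $y$. Its values are orthogonal to $\ker e_y$, so they are supported on $y$. For $\Lambda\in\Omega$, put $J=J(F(\Lambda))$ and
\[ J_\Lambda(y)=\Pi_yJ\Pi_y+e_y^+\big(1-e_y(J)\big). \]
This operator is continuous in $y$, is supported on $y$, and satisfies $e(J_\Lambda(y))=1$. It equals $J$ at $y=y(\Lambda)$. Hence it is positive definite on $y$ for all $y$ in a neighbourhood of $y(\Lambda)$.

Cover $\Sigma$ by the neighbourhood belonging to $\Lambda_0$ and by finitely many others, from which we remove the point $y(\Lambda_0)$. Gluing the corresponding maps $J_\Lambda$ with a partition of unity gives the Choi operator of the required section.
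\end{proof}

\subsection{The characterization}
Sections allow us to approximate $F$ while keeping its relation exactly right. An error of this kind can be compensated on other runs.

\begin{lemma}\label{lem:approx}
Let $F$ be continuous, relational and of constant type. For each $\varepsilon>0$, there is a passive protocol whose denotation $\widetilde F\colon\Omega\to\Ch(C,D)$ is continuous, lies within $\varepsilon$ of $F$, and satisfies $R(\widetilde F(\Lambda))=y(\Lambda)$ for all $\Lambda$.
\end{lemma}
\begin{proof}
Let $\eta>0$. By Lemma \ref{lem:section} and compactness, there are finitely many balls that cover $\Omega$, with centres $\Lambda_i$ and radii $r_i$, and sections $G_i$ with the following property: $G_i(y(\Lambda))$ is within $\eta$ of $F(\Lambda)$ whenever $\Lambda\in\Omega$ is within $2r_i$ of $\Lambda_i$.

Apply an informationally complete measurement to a fixed large number of Choi states. By Chebyshev's inequality, this yields an estimate $\hat\Lambda\in\Omega$ that, for every $\Lambda\in\Omega$, is within $\min_ir_i$ of $\Lambda$ with probability at least $1-\eta$. Choose the first ball that contains $\hat\Lambda$, say the $i$th, and run the protocol of Lemma \ref{lem:run} for $G_i$. The denotation is
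\[ \widetilde F(\Lambda)=\sum_iq_i(\Lambda)\,G_i(y(\Lambda)), \]
where the probabilities $q_i$ are polynomials in $\Lambda$. It is continuous, has relation $y(\Lambda)$, and is within $\eta+2\eta\dim C$ of $F(\Lambda)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\Ch(A,B)$ be compact, and let $F\colon\Omega\to\Ch(C,D)$ have constant type. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is programmable;
\item[(b)] $F$ is the denotation of a passive protocol;
\item[(c)] $F$ is continuous and relational.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{prop:necessary}. Assume (c). We construct continuous maps $F_j\colon\Omega\to\Ch(C,D)$ with $R(F_j(\Lambda))=y(\Lambda)$, starting from $F_0=F$. Any such map is relational and has constant type.

Given $F_j$, compactness yields $\delta>0$ with $J(F_j(\Lambda))\geq\delta\,\Pi_{y(\Lambda)}$ for all $\Lambda$. Let $\widetilde F_j$ be the approximation to $F_j$ given by Lemma \ref{lem:approx} for $\varepsilon=\delta/2$, and put $F_{j+1}=2F_j-\widetilde F_j$. This map is continuous and its values preserve the trace. Its Choi operator is supported on $y(\Lambda)$ and is at least $\frac\delta2\Pi_{y(\Lambda)}$. So $F_{j+1}$ has the required properties.

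By induction,
\[ F=\sum_{j<N}2^{-j-1}\widetilde F_j+2^{-N}F_N. \]
Since channels are bounded, $F=\sum_{j\geq0}2^{-j-1}\widetilde F_j$. The protocol chooses $j$ with probability $2^{-j-1}$ and runs the protocol for $\widetilde F_j$.
\end{proof}

\begin{corollary}\label{cor:causal}
Let $F$ have constant type on a compact set $\Omega$. Suppose that there are a number $n$ and a completely positive map $\Theta$ such that $J(F(\Lambda))$ is a scalar multiple of $\Theta(J(\Lambda)^{\otimes n})$ for each $\Lambda\in\Omega$. Then $F$ is programmable.
\end{corollary}
\begin{proof}
The scalar is $\dim C/\Tr\Theta(J(\Lambda)^{\otimes n})$, so $F$ is continuous. It is relational with $\Phi=R(\Theta)$.
\end{proof}

Circuits with postselection act on Choi operators in this way. So do the quantum switch \cite{switch} and all other process matrices \cite{OCB}, including those with no known physical realization.

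\begin{example}
If $R(F(\Lambda))$ does not depend on $\Lambda$, then $F$ is relational with $n=0$, so $F$ is programmable if and only if it is continuous. This covers all maps whose values have full Kraus rank. For coins, it is the theorem of Keane and O'Brien on compact sets of biases.
\end{example}

\begin{example}
An unknown noise can be undone exactly. Let $\dim B=r\dim A$, and let $\Omega$ be a compact set of channels of type $(r,1)$. Then $R(\Lambda)$ has a basis of isometries $v_1,\ldots,v_r$ whose ranges decompose $B$ orthogonally. The channel $F(\Lambda)=\sum_j\Ad v_j^\dag$ satisfies $F(\Lambda)\circ\Lambda=\mathrm{id}$. It has type $(r,r^2)$, and it is continuous in $\Lambda$ because its Choi operator is $(\dim A)\Pi_{R(\Lambda)^\dag}$.

For $x_1,\ldots,x_r\in R(\Lambda)$, consider the square matrix $x=(x_1\ \cdots\ x_r)$. If it is invertible, the block rows of its inverse lie in $R(\Lambda)^\dag$. So the block rows of $\adj x$ always do, and they span $R(\Lambda)^\dag$ when $x_j=v_j$. The values of a form of degree $n$ on a subspace span the same space as the values of its $n$-linear polarization. Hence $F$ is relational, and therefore programmable.
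\end{example}

\subsection{The hypothesis on confusability graphs}
For a continuous map, both components of the type are lower semicontinuous. So the type is locally constant on a dense open set. The next example shows that a jump in the second component is a real obstruction.

\begin{example}\label{ex:jump}
Let $C=\CC^2$ and $D=\CC^2\otimes\CC^2$, and call the second factor of $D$ the flag. For $p\in\{\frac13,\frac23\}$, $q=1-p$ and $t\in[0,1]$, put
\[ k_1=\mathrm{diag}(1,\sqrt{1+qt})\otimes|1\rangle,\qquad k_2=\mathrm{diag}(1,\sqrt{1-pt})\otimes|2\rangle. \]
Then $\Gamma_{p,t}=p\Ad k_1+q\Ad k_2$ is a channel, of type $(2,2)$ for $t>0$ and of type $(2,1)$ for $t=0$. Let $\Omega$ consist of the Choi states $\rho_{p,t}$ of these channels, and let $F(\rho_{p,t})=\Gamma_{p,t}$. This map is continuous and relational, and it has constant Kraus rank. We claim that it is not programmable.

For an operation $\Gamma$, let $f(\Gamma)$ be the probability that the flag reads $1$ when the input is the first basis vector. Fix $p=\frac13$ and $t>0$. We have $k_1^\dag k_2=0$, and $k_1^\dag k_1$ and $k_2^\dag k_2$ are linearly independent. So trace preservation forces $f(\Gamma)=\frac13$ for every channel $\Gamma$ with $R(\Gamma)\subseteq\spn\{k_1,k_2\}$.

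Suppose that a protocol computes $F$. Let $\sigma_t$ be the state proportional to $\frac23\kb{k_1}+\frac13\kb{k_2}$, so that $\sigma_t\leq c\rho_{1/3,t}$ for some $c\geq1$. Answer the first $n$ calls with $\sigma_t$ and all later calls with $\rho_{1/3,t}$. The composite along every path is at most $c^n$ times its original value. Hence this run still halts with probability one, and its relation is contained in $\spn\{k_1,k_2\}$. It therefore has $f=\frac13$.

It follows that, on the argument $\sigma_t$, every finite set of halting nodes contributes at most $\frac13$ to $f$. As $t\to0$, we have $\sigma_t\to\rho_{2/3,0}$, so the same bound holds on the argument $\rho_{2/3,0}$. This contradicts $f(\Gamma_{2/3,0})=\frac23$.
\end{example}

This obstruction disappears if an arbitrarily small probability of divergence is allowed.

\begin{corollary}\label{cor:almost}
Let $F$ have constant Kraus rank on a compact set. Then $cF$ is programmable for every $c\in(0,1)$ if and only if $F$ is continuous and relational.
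\end{corollary}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}. Conversely, the confusability graph of a state is $\CC$, so by Theorem \ref{thm:main} we can prepare Choi states of $F(\Lambda)$ exactly. We use probabilistic port-based teleportation \cite{PBT}. It measures the input together with the first halves of $N$ maximally entangled pairs. With a probability $p_N$ that is independent of the input and tends to $1$, it names a pair whose second half then holds the input exactly. Using Choi states of $F(\Lambda)$ in place of the pairs gives the denotation $p_NF$. Choose $N$ with $p_N\geq c$, and diverge with probability $1-c/p_N$.
\end{proof}

\section{Functions between quantum sets}\label{sec:qset}

Let $\A$ and $\B$ be finite nonempty quantum sets, that is, finite families of nonzero Hilbert spaces, called \emph{atoms}. Let $A$ and $B$ be the direct sums of their atoms, and let $\ell^\infty(\A)\subseteq L(A)$ and $\ell^\infty(\B)\subseteq L(B)$ be the block-diagonal algebras. The functions $\A\to\B$ correspond to the unital $*$-homomorphisms $\pi\colon\ell^\infty(\B)\to\ell^\infty(\A)$ \cite{Kornell}. Examples are unitary gates, projective measurements and partial traces.

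Thus $\qSet(\A,\B)$ is a compact real algebraic set. By a \emph{polynomial} on it, we mean a polynomial in the matrix entries of $\pi$. Since $\pi(b)^\dag=\pi(b^\dag)$, polynomials are closed under complex conjugation. We identify $\pi$ with the channel whose dual sends $x\in L(B)$ to the image under $\pi$ of the block-diagonal part of $x$.

\subsection{All programmable maps}
Let $m_Y$ be the multiplicity of the atom $Y$ of $\B$ in the representation $\pi$, so that
\begin{equation}\label{eq:dim} \sum_Ym_Y\dim Y=\dim A. \end{equation}
Let $\rho_m$ be the standard representation of $\ell^\infty(\B)$ on $\bigoplus_YY^{m_Y}$. There is a unitary $u$ with $u\pi(b)=\rho_m(b)u$. Its components $u_{Y,j}\in L(A,Y)$ are Kraus operators of the channel. For fixed $Y$, they are orthogonal, have squared norm $\dim Y$, and span
\[ R_Y=\{k\in L(A,Y):k\pi(b)=bk\text{ for all }b\in\ell^\infty(\B)\}. \]
So $J(\pi)=\sum_Y(\dim Y)\Pi_{R_Y}$. Dividing the $Y$-block of $J(\pi)$ by $\sqrt{\dim Y}$, we obtain a map $W$, linear in $\pi$, such that
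\begin{equation}\label{eq:W} J(\pi)=W(\pi)W(\pi)^\dag. \end{equation}

\begin{lemma}\label{lem:encode}
There are a Hilbert space $P$ and unit vectors $\psi(\pi)\in P$, defined up to phase and forming a compact set $Z$, with the following properties.
\begin{itemize}
\item[(1)] A passive protocol prepares $\psi(\pi)$ with probability one, for every $\pi\in\qSet(\A,\B)$.
\item[(2)] There are finitely many scalar forms $\delta_i$ without a common zero on $Z$, and forms $\gamma_i$ of the same degree, such that $\delta_i(\psi(\pi))\,\pi=\gamma_i(\psi(\pi))$ for all $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P=\bigoplus_mP_m$, where $m$ ranges over the solutions of \eqref{eq:dim} in nonnegative integers and $P_m=\bigotimes_YL(A,Y)^{\otimes m_Y}$. Let $\psi(\pi)$ span $\bigotimes_Y\bigwedge^{m_Y}R_Y$, in the summand given by the multiplicities of $\pi$. The multiplicities are locally constant and the projections $\Pi_{R_Y}$ are continuous in $\pi$, so $Z$ is compact.

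For (1), choose $m$ uniformly at random. For each $Y$, prepare $m_Y$ Choi states and measure the projection onto $\bigwedge^{m_Y}L(A,Y)$. All these measurements can succeed if and only if $m_Y\leq\dim R_Y$ for all $Y$. By \eqref{eq:dim}, this means that $m$ is the vector of multiplicities of $\pi$. Success then leaves $\psi(\pi)$, and we repeat until it occurs.

For (2), fix $m$. For each $Y$ and each $j\leq m_Y$, choose a linear map $x_{Y,j}\colon P\to L(A,Y)$ that projects onto $P_m$ and applies a linear functional to all tensor factors except the one indexed by $(Y,j)$. Together, these maps give a square matrix $x(\psi)\colon A\to\bigoplus_YY^{m_Y}$. At $\psi=\psi(\pi)$, each $x_{Y,j}$ lies in $R_Y$. Hence $x\pi(b)=\rho_m(b)x$, and so
\[ \det(x)\,\pi(b)=\adj(x)\rho_m(b)x. \]
Both $\det x$ and the right-hand side are forms of degree $\dim A$ in $\psi$. For any given $\pi$, by \eqref{eq:V} we can choose $m$ and the functionals so that $x(\psi(\pi))=u$, whose determinant is nonzero. By compactness, finitely many choices suffice.
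\end{proof}

\begin{theorem}\label{thm:qset}
Let $\Omega$ be any subset of $\qSet(\A,\B)$. A map $F\colon\Omega\to\Op(C,D)$ is programmable if and only if $J(F(\pi))=\sum_j\kb{w_j(\pi)}$ on $\Omega$ for countably many polynomials $w_j$ with values in $L(C,D)$. In that case, a passive protocol suffices.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem:leaf} and \eqref{eq:W}: take the columns of the operators $\phi_vW(\pi)^{\otimes n}$.

Conversely, let $w$ be a polynomial of degree at most $t$. By Lemma \ref{lem:encode}(2), $\delta_i^t\,w(\pi)$ is the value at $\psi(\pi)$ of a form $w^{(i)}$. The function $\sum_i|\delta_i|^{2t}$ is positive on $Z$, so by Lemma \ref{lem:sos} its reciprocal equals $\sum_l|h_l|^2$ for scalar forms $h_l$. Therefore
\[ \kb{w(\pi)}=\sum_{i,l}\kb{h_lw^{(i)}}\qquad\text{at }\psi(\pi). \]
Applying this to each $w_j$, we write $J(F(\pi))$ as a sum of squares of forms in $\psi(\pi)$. Theorem \ref{thm:pure} and Lemma \ref{lem:encode}(1) complete the proof.
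\end{proof}

\subsection{Regular maps}
Let $\C$ and $\D$ be two more finite nonempty quantum sets, and order all four trivially. By the adjunction between cpos and quantum cpos in \cite{KLM}, the morphisms $![\A,\B]_\uparrow\to[\C,\D]_\uparrow$ of $\qCPO$ correspond to arbitrary maps $\qSet(\A,\B)\to\qSet(\C,\D)$. We can now say which of them are programmable.

\begin{definition}[Regular map]
A map from $\Omega\subseteq\qSet(\A,\B)$ into a vector space is \emph{regular} if it equals $p/q$, where $p$ is a polynomial and $q$ is a scalar polynomial without zeros on $\Omega$.
\end{definition}

\begin{theorem}\label{thm:regular}
Let $\Omega$ be any subset of $\qSet(\A,\B)$. A map $h\colon\Omega\to\qSet(\C,\D)$ is programmable if and only if it is regular.
\end{theorem}
\begin{proof}
Let $h$ be programmable, and let $w_j$ be as in Theorem \ref{thm:qset}. Put $E_r=\sum_{j\leq r}w_j^\dag w_j$. The zero sets of the polynomials $\det E_r$ form a decreasing sequence of real algebraic sets, which stabilizes by Hilbert's basis theorem. Since $E_r\to1$ pointwise on $\Omega$, some $E_r$ is invertible throughout $\Omega$. Each $w_j(\pi)$ lies in the relation of $h(\pi)$, so $w_j(\pi)\,h(\pi)(b)=b\,w_j(\pi)$. Hence
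\[ h(\pi)(b)=E_r(\pi)^{-1}\sum_{j\leq r}w_j(\pi)^\dag\,b\,w_j(\pi), \]
which is regular.

Conversely, let $h=p/q$. By \eqref{eq:W} for $\qSet(\C,\D)$, we have $J(h)=|q|^{-2}W(p)W(p)^\dag$ on $\Omega$. Choose $c>0$ such that $f=1-c|q|^2$ is strictly positive on $\qSet(\A,\B)$. By the Stone--Weierstrass theorem, there is a polynomial $g$ with $\frac14f\leq|g|^2\leq\frac34f$. Repeating this, we write $f$ as a countable sum of squared moduli of polynomials. The same then holds for $|q|^{-2}=c\sum_{k\geq0}f^k$ on $\Omega$, and Theorem \ref{thm:qset} applies.
\end{proof}

\begin{example}
A function from a qudit to a bit is a projection $p$. The corresponding channel measures $p$, reports the outcome and destroys the qudit. The map $p\mapsto\Ad(1-2p)$ is polynomial. So this destructive device suffices to apply the coherent reflection $1-2p$ to an unknown input, exactly and with probability one.
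\end{example}

\section{Recursion with quantum control}\label{sec:control}

Under quantum control, runs of different lengths interfere, so their amplitudes are added. We consider procedures that make controlled calls to an unknown unitary $U\in\UU(d)$ and denote a unitary $T(U)$ on a Hilbert space $C$. Such a procedure must itself be callable under quantum control, which motivates the following definition.

\subsection{Feasibility}

\begin{definition}[Feasible map]
A map $T\colon\UU(d)\to\UU(C)$ is \emph{feasible} if $\Ad(1\oplus U)\mapsto\Ad(1\oplus T(U))$ is programmable.
\end{definition}

The polynomials in the entries of $\Ad(1\oplus U)$ are exactly the polynomials in the entries of $U$ and $\bar U$. By Theorem \ref{thm:regular}, $T$ is therefore feasible if and only if
\begin{equation}\label{eq:feasible} T(U)=p(U,\bar U)/q(U,\bar U) \end{equation}
for polynomials $p$ and $q$, where $q$ is scalar and has no zeros on $\UU(d)$.

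Consider a recursive definition built from fixed gates, quantum branching, calls to $U$ and recursive calls. If we unfold it finitely often and replace the remaining recursive calls by $0$, we obtain a polynomial in the entries of $U$. We use nothing else about the syntax.

\begin{definition}[Coherent recursion]
A \emph{coherent recursion} is a uniformly bounded sequence of maps $T_j\colon\UU(d)\to L(C)$, each a polynomial in the entries of $U$ but not their conjugates, that converges pointwise. Its limit $T$ is its \emph{denotation}. It is \emph{total} if every $T(U)$ is unitary.
\end{definition}

The proof below is a matrix-valued version of the classical fact that continuous inner functions are rational \cite{RS,KV}. We need a denominator without zeros, so we give the argument in full.

\begin{theorem}\label{thm:control}
The denotation of a total coherent recursion is feasible if and only if it is continuous. In particular, it is feasible if the recursion converges uniformly.
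\end{theorem}
\begin{proof}
Feasible maps are continuous by \eqref{eq:feasible}. Conversely, let $T$ be continuous, and let $T^{(n)}(U)$ be the $n$th Fourier coefficient of $t_U(\zeta)=T(\zeta U)$, where $|\zeta|=1$. By dominated convergence, $T^{(n)}$ is the pointwise limit of the homogeneous parts of degree $n$ of the $T_j$. So it vanishes for $n<0$. For $n\geq0$ it is a polynomial in $U$, since homogeneous polynomials of degree $n$ form a finite-dimensional space.

Thus $t_U$ extends continuously to the closed disc and holomorphically to its interior. The function $b_U=\det t_U$ has modulus one on the circle, so it is a finite Blaschke product:
\[ b_U=\frac{p_U}{q_U},\qquad p_U(\zeta)=c\prod_{j=1}^N(\zeta-a_j),\qquad q_U(\zeta)=\prod_{j=1}^N(1-\bar a_j\zeta), \]
with $|c|=1$ and $|a_j|<1$. The number $N$ is the winding number of $b_U$. It does not depend on $U$, because $T$ is continuous and $\UU(d)$ is connected.

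Write $q_U(\zeta)=\sum_{j=0}^Nq_j(U)\zeta^j$, with $q_0=1$. The Taylor coefficients of $q_Ub_U$ in degrees $N+1,\ldots,2N$ vanish. These are $N$ linear equations for $q_1,\ldots,q_N$, and their coefficients are polynomials in $U$. We claim that this system is nonsingular for every $U$. A solution of the homogeneous system is a polynomial $r$ of degree at most $N$ with $r(0)=0$ and $rb_U=r'+O(\zeta^{2N+1})$, where $\deg r'\leq N$. Then $rp_U-r'q_U$ has degree at most $2N$ and vanishes to order $2N+1$, so it is zero. Since $p_U$ has degree $N$ and is coprime to $q_U$, we get $r'=\lambda p_U$ and $r=\lambda q_U$ for a constant $\lambda$. Finally, $\lambda=r(0)=0$. This proves the claim. By Cramer's rule, each $q_j$ is a quotient of polynomials in $U$ whose denominator has no zeros on $\UU(d)$.

On the circle, $\zeta^N\overline{q_U}=c^{-1}p_U$ and $t_U^\dag=t_U^{-1}$. Hence
\[ \zeta^N(q_Ut_U)^\dag=c^{-1}p_U\,t_U^{-1}=c^{-1}q_U\adj t_U. \]
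The right-hand side has no negative Fourier coefficients, so $q_Ut_U$ is a polynomial in $\zeta$ of degree at most $N$. Evaluating at $\zeta=1$, where $q_U(1)\neq0$, we find
\[ T(U)=\Big(\sum_{j=0}^Nq_j(U)\Big)^{-1}\sum_{j+n\leq N}q_j(U)\,T^{(n)}(U). \]
This is of the form \eqref{eq:feasible}.
\end{proof}

\subsection{Recursion with adjoints}
The map $U\mapsto U^\dag$ is feasible, so one might expect calls to $U^\dag$ to be harmless. We show that they are not.

For $0<a<1$, consider a quantum-controlled loop with body $X$. It exits at once with amplitude $a$ and enters with amplitude $\sqrt{1-a^2}$. After each pass, it exits with amplitude $\sqrt{1-a^2}$ and repeats with amplitude $-a$. These four amplitudes form a unitary gate, and for a contraction $X$ the loop denotes
\[ \qloop_a(X)=a+(1-a^2)\sum_{k\geq0}(-a)^kX^{k+1}=(X+a)(1+aX)^{-1}. \]
By \eqref{eq:feasible}, this construction preserves feasibility.

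\begin{theorem}\label{thm:adjoint}
Let $a=\frac45$ and $b=\frac35$. The iterates of the recursive definition
\[ T=\qloop_a\big(U^\dag\,\qloop_b(U)\,T\big), \]
started at $0$, converge uniformly on $\UU(d)$ to a unitary-valued map that is not feasible.
\end{theorem}
\begin{proof}
All iterates are functions of $U$, so we may compute with an eigenvalue $z$. The operator $U^\dag\qloop_b(U)$ becomes
\[ g(z)=\frac{z+b}{z(1+bz)}=e^{i\theta},\qquad\theta=-2\arg(1+bz), \]
and $|\sin(\theta/2)|\leq b$. One step of the recursion is the automorphism $\tau\mapsto(g\tau+a)/(ag\tau+1)$ of the disc. The squared trace of its matrix, divided by the determinant, is
\[ \frac{(1+g)^2}{g(1-a^2)}=\frac{4\cos^2(\theta/2)}{1-a^2}\geq\frac{4(1-b^2)}{1-a^2}>4. \]
So the automorphism is hyperbolic for every $z$. Its iterates at $0$ converge to its attracting fixed point $\tau(z)$, which lies on the circle, and by compactness the convergence is uniform in $z$. Thus $T(U)=\tau(U)$ is unitary.

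Suppose that $T$ is feasible. Restricting \eqref{eq:feasible} to scalar unitaries, we see that $\tau$ is a rational function of $z$. It satisfies $ag\tau^2+(1-g)\tau-a=0$, so the discriminant of this equation is a square in $\CC(z)$. With $x=z+z^{-1}$, the discriminant is
\[ (1-g)^2+4a^2g=\frac{(bx+2a^2)^2+4(1-a^2)(a^2-b^2)}{(1+bz)^2}. \]
The numerator vanishes at two distinct nonreal values of $x$. Hence the discriminant has four simple zeros in $z$, and it is not a square. This is a contradiction.
\end{proof}

\section{Conclusion}
For maps of constant type on compact sets of channels, exact computation with unbounded classical control is governed by continuity together with one equation in $\qRel$. This gives the relations of discrete quantization an operational meaning: they carry the part of a channel that estimation cannot supply. For isometric arguments and for functions between finite quantum sets, we obtained descriptions with no hypothesis on the values. These identify the programmable morphisms of $\qCPO$ at second order, and they separate the quantum-controlled recursions that can be executed exactly from those that cannot.

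We have not characterized the programmable maps on general noisy arguments when the type of the value jumps. Example \ref{ex:jump} shows that a further condition is needed there. By Corollary \ref{cor:almost}, for constant Kraus rank this condition matters only if the protocol must halt with probability exactly one.

We have also not addressed effectivity or cost. Our impossibility results apply to every program that unfolds into a protocol. Our constructions, however, yield protocols with infinitely many gates, and we have not shown that they are generated by finite terms over a fixed gate set. Nor have we bounded the number of calls. The optimal failure probability for retrieving a unitary from $n$ stored uses decays only like $1/n$ \cite{SBZ}, so passive protocols should not be expected to have finite mean in general. It would be interesting to know which programmable maps admit a protocol that does.

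\end{document}
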